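# Virtual corrections in massless QCD at nearly constant cost per box integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm for one-loop amplitudes in massless QCD with any number $n$ of gluons and quarks. The trees on a quadruple cut are obtained from smaller trees on other quadruple cuts through Cauchy's theorem, and no pentagon cut is evaluated. A primitive amplitude, including its rational terms, takes $O(n^4\log^2 n)$ operations, compared with $n^8$ in NJet. A colour-dressed amplitude takes $O(n^2\,4^n)$ operations, where the published algorithm grows faster than $5^n$. Both bounds exceed the number of box integrals only by the square of its logarithm. The interference with the Born amplitude, summed exactly over all colours and helicities at $N_c=3$, takes $O(42^n)$ operations. The bounds are derived for exact arithmetic, and no implementation is reported.

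## 1 Introduction

Predictions for multi-jet production at next-to-leading order (NLO) require one-loop amplitudes with many partons. The growth of their cost with the multiplicity is one of the limits on the processes that can be studied.

Unitarity [1], generalized unitarity [2–4] and integrand reduction [5] have turned the calculation into an algebraic procedure, and several automated programs exist [6–10]. The NJet library of Badger, Biedermann, Uwer and Yundin [10] provides primitive amplitudes for any $n$, and Ref. [10] assembles them into full-colour virtual corrections for $n\le7$.

The asymptotic cost of a primitive amplitude was $n^9$ in Ref. [11]. Caching lowered it to $n^8$, or $n^7$ for a closed quark loop [10, 12]. The colour-dressed algorithm of Giele, Kunszt and Winter [13] avoids the sum over orderings, at an estimated cost of $(5f)^n$ per assignment of colours and helicities, with $1<f\le4$. We know of no better published scaling for a complete algebraic evaluation. Numerical loop integration [14] has a cheap integrand, but its result carries a statistical error.

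Later progress has addressed other parts of the problem. One-loop colour decompositions are known for any number of quark pairs [15, 16]. Tree-level colour sums can be accelerated by Fourier transforms on the symmetric group [17], although a reduction from the permanent indicates that they cannot be made polynomial [18]. Loop numerators have been ported to GPUs [19].

In this paper we lower the cost of the loop amplitudes themselves. For every $n\ge4$, every flavour channel and almost every phase-space point, we obtain the poles and the complete finite part of:

- a primitive amplitude in $O(n^4\log^2n)$ operations;
- a colour-dressed amplitude, at fixed $N_c$ and $n_f$, in $O(n^2\,4^n)$ operations;
- the colour- and helicity-summed virtual correction, at $N_c=3$ and fixed $n_f$, in $O(42^n)$ operations.

An operation is a complex arithmetic operation, a square root, a table look-up or the evaluation of one scalar integral. The first two amplitudes are expanded in $\Theta(n^4)$ and $\Theta(4^n)$ boxes. No algorithm that lists the box coefficients can therefore improve the exponent or the base.

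The main new ingredient is a recursion that closes on the set of all quadruple cuts, boundary terms included. It draws on several known ideas:

- Trees are built from their poles in the BCFW recursion [20], which was applied to integral coefficients for special helicities in Ref. [21].
- The poles of a triple cut are quadruple cuts [3, 6].
- Our boundary terms come from a decomposition in the style of Ref. [5], applied to an open chain. Open chains are also reduced before the loop is closed in Ref. [9].
- Rational terms can be extracted from a mass shift and a large-mass limit [22, 23].

Section 2 derives the recursion and the extraction of the integral coefficients. Section 3 states the algorithm and treats the colour and helicity sums. Section 4 contains analytic checks and the operation counts. The kinematic conditions are established in appendix A.

## 2 Methods

We treat two cases together. In the *ordered* case we compute a primitive amplitude [24], specified by its parent diagram as in Ref. [10]. In the *dressed* case we compute the full amplitude for given external colours and helicities. All amplitudes are unrenormalized. Renormalization and scheme changes add known multiples of the Born amplitude [10].

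### 2.1 Cuts and the Loop Integrand

A *cluster* is a set $A$ of external legs with $1\le|A|\le n-2$. In the ordered case its legs must be cyclically consecutive. Its momentum is $p_A$ and its complement is $\bar A$. A *splitting* $A=S_1|\dots|S_r$ is a sequence of disjoint clusters with union $A$. A *$k$-cut* $\kappa=(A_1|\dots|A_k)$ is a cyclic sequence of $k\ge2$ disjoint clusters, its corners, which cover all legs. In the ordered case splittings and cuts must respect the ordering. Splitting corners of a cut gives a *refinement* of it.

Let $K_k$ be the number of $k$-cuts and put $K=K_2+K_3+K_4$. For fixed $k$ and large $n$,

$$K_k\sim\frac{n^k}{k!}\quad\text{(ordered)},\qquad K_k\sim\frac{k^n}{k}\quad\text{(dressed)}.\tag{2.1}$$

We work in Feynman gauge. The loop momentum has a four-dimensional part $\ell$, and its remaining part has square $-\mu^2$. Every one-loop diagram is a ring with trees attached. Let $V_A(\ell)$ be the four-dimensional numerator of a loop propagator with momentum $\ell$, multiplied by the sum of all ways of attaching the legs $A$ at the next vertex. It is built from one or two Berends–Giele currents [25] and has two properties.

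- **Bounded size.** $V_A$ is a matrix whose size does not grow with $n$. In the dressed case its indices run over the species, colour and spin index of the loop particle. In the ordered case the parent diagram fixes the species, with a ghost component added to each gluon, and $V_A=0$ next to a placeholder propagator.
- **Degree one.** We have $V_A(\ell)=V_A^0+\ell\cdot V_A^1$. A quark propagator has a linear numerator and is followed by a constant vertex. Gluon and ghost propagators have constant numerators and are followed by a vertex that is at most linear.

Fermi signs are included by giving each external quark a Grassmann generator. Every entry of $V_A$ is then a number times one fixed monomial. The signs in products of monomials do not depend on the momenta and can be tabulated.

Tadpoles and bubbles on external legs are scaleless. Up to an overall constant, and dropping $O(\epsilon)$ terms, the amplitude is

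$$\mathcal A^{(1)}=\int\frac{d^{4-2\epsilon}\ell}{i\pi^{2-\epsilon}}\sum_{k\ge2}\ \sum_{(A_1|\dots|A_k)}\frac{\operatorname{Str}\big[V_{A_1}(\ell_1)\cdots V_{A_k}(\ell_k)\big]}{(\ell_1^2-\mu^2)\cdots(\ell_k^2-\mu^2)}+R_2,\tag{2.2}$$

with $\ell_1=\ell$ and $\ell_{a+1}=\ell_a-p_{A_a}$. The supertrace gives closed fermion and ghost loops their sign. In the dressed case the overall constant includes a factor $1/2$ for the two orientations of the ring.

The term $R_2$ restores the $\epsilon$-dimensional part of the numerator. It arises only from ultraviolet divergent one-particle irreducible graphs [26]. It is therefore a tree amplitude with one insertion of a local two-, three- or four-point vertex, in both the 't Hooft–Veltman and the four-dimensional helicity scheme [22, 27]. For a primitive amplitude one keeps the colour-stripped graphs allowed by the parent diagram. Given the currents, $R_2$ is a sum of $O(K)$ terms.

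### 2.2 Corner Functions

We introduce a parameter $z\in\{0,1\}$ and write

$$V_A(\ell)=zV_A^0+\ell\cdot V_A^1,\qquad D_S(\ell)=z\,p_S^2-2\,\ell\cdot p_S.\tag{2.3}$$

The physical value is $z=1$, while $z=0$ describes the limit of large loop momentum. For disjoint $S$ and $T$,

$$(\ell-zp_S)^2=\ell^2+zD_S(\ell),\qquad D_T(\ell-zp_S)=D_{S\cup T}(\ell)-D_S(\ell).\tag{2.4}$$

The *corner function* of a cluster is the sum of all open chains,

$$G_A(\ell)=\sum_{A=S_1|\dots|S_r}\frac{V_{S_1}(\ell)\,V_{S_2}(\ell-zp_{P_1})\cdots V_{S_r}(\ell-zp_{P_{r-1}})}{D_{P_1}(\ell)\cdots D_{P_{r-1}}(\ell)},\tag{2.5}$$

where $P_j=S_1\cup\dots\cup S_j$. It obeys the usual off-shell recursion

$$G_A(\ell)=V_A(\ell)+\sum_{A=S|T}\frac{G_S(\ell)\,V_T(\ell-zp_S)}{D_S(\ell)}.\tag{2.6}$$

We need three *slices*,

$$(z,\mu^2)=(1,0),\quad(1,m^2),\quad(0,m^2),\tag{2.7}$$

where $m^2\neq0$ is a generic constant. On a given slice, the solutions of a cut $\kappa=(A_1|\dots|A_k)$ form the set

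$$X_\kappa=\{\ell:\ \ell^2=\mu^2,\ \ D_{A_1}=D_{A_1\cup A_2}=\dots=D_{A_1\cup\dots\cup A_{k-1}}=0\}.\tag{2.8}$$

By (2.4), the shift $\ell\to\ell-zp_{A_1}$ maps them to the solutions of the same cut read from $A_2$. In a product of corner functions, each factor is understood to be evaluated at the momentum entering its corner.

For $z=1$, eq. (2.4) shows that the uncut denominators of (2.2) equal those of (2.5) on $X_\kappa$. The terms of (2.2) which refine $\kappa$, with the cut denominators removed, thus add up to

$$F_\kappa(\ell)=\operatorname{Str}\big[G_{A_1}\cdots G_{A_k}\big].\tag{2.9}$$

Appendix A shows that two conditions hold at almost every phase-space point:

- **(G1)** For every $k$-cut with $k\le5$, the Gram determinant of $k-1$ corner momenta is non-zero.
- **(G2)** On each slice every 4-cut has two distinct solutions, and no 5-cut has a solution.

By (G1), the part of $\ell$ transverse to the corner momenta of a $k$-cut has coordinates $\alpha_1,\dots,\alpha_{5-k}$ with $\ell_\perp^2=\sum\alpha_i^2$. For a 4-cut we write $\alpha=\alpha_1$. For a 3-cut we use $u,v=\alpha_1\pm i\alpha_2$, so that $X_\kappa$ is a conic $uv=\rho$. The value $\rho=0$ occurs when $\mu^2=0$ and a corner is massless, and we allow it throughout.

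### 2.3 Partial Fractions on the Double Cut

Fix a slice and a cluster with $|A|\ge2$. We show that on $X_{A|\bar A}$

$$G_A=L_A+\sum_{A=S|T}\frac{Q_{S|T}}{D_S}+\sum_{A=S|T|U}\frac{L_{S|T|U}}{D_S\,D_{S\cup T}}.\tag{2.10}$$

Each numerator has a bounded number of matrix coefficients:

- $L_A$ is a combination of $1,\alpha_1,\alpha_2,\alpha_3$ for the cut $(A|\bar A)$;
- $Q_{S|T}$ is a combination of $1,u,v,u^2,v^2$ for the cut $(S|T|\bar A)$;
- $L_{S|T|U}$ is a combination of $1,\alpha$ for the cut $(S|T|U|\bar A)$.

We also show that the last two are fixed by smaller corners:

$$G_SG_TG_U=L_{S|T|U}\qquad\text{on }X_{S|T|U|\bar A},\tag{2.11}$$

$$G_SG_T=Q_{S|T}+\sum_{S=S'|S''}\frac{L_{S'|S''|T}}{D_{S'}}+\sum_{T=T'|T''}\frac{L_{S|T'|T''}}{D_{S\cup T'}}\qquad\text{on }X_{S|T|\bar A}.\tag{2.12}$$

To prove (2.10), we work on the three-dimensional hyperplane $D_A=0$, modulo $q=\ell^2-\mu^2$. A single chain in (2.5) has some number $j$ of denominators and a numerator $W$ of degree at most $j+1$. There are three reduction steps.

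1. **$j\ge3$.** Any three denominators of the chain define a 5-cut together with $D_A$. By (G1) they are affine coordinates on the hyperplane. By (G2) the constant term $q_0$ of $q$ in these coordinates is non-zero. Multiply the constant term of $W$ by $1=-(q-q_0)/q_0$. Every monomial of the new numerator then cancels a denominator.

2. **$j=2$.** Use the two denominators and $\alpha$ as coordinates. Then $q$ is $\alpha^2$ plus a quadratic polynomial in the denominators. Division by $q$ makes $W$ at most linear in $\alpha$ without raising its total degree. Every monomial other than $1$ and $\alpha$ cancels a denominator.

3. **$j=1$.** Use the denominator, $u$ and $v$ as coordinates. Then $q$ is $uv$ plus a quadratic polynomial in the denominator, so $uv$ can be eliminated from $W$. Every monomial other than $1,u,v,u^2,v^2$ cancels the denominator.

Each cancellation leaves $j-1$ denominators and a numerator of degree at most $j$. The steps can therefore be repeated, and at $j=0$ a linear polynomial remains. Summing over chains gives (2.10).

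For (2.11), take the identity just derived for one chain that refines $S|T|U$. Multiply it by $D_SD_{S\cup T}$ and restrict it to $X_{S|T|U|\bar A}$. By (G2) no other denominator of that chain vanishes there, so only its contribution to $L_{S|T|U}$ survives on the right. On the left, such chains sum to $G_SG_TG_U$ by (2.4). Other chains do not contribute to $L_{S|T|U}$, because the reduction never creates a denominator.

The same argument, applied to chains that refine $S|T$ and with the factor $D_S$, gives (2.12).

### 2.4 Recursion on the Triple Cut

Evaluating (2.10) at a point costs as much as using (2.6), because of its last sum. On a triple cut this sum can be eliminated.

Let $(A|B|C)$ be a 3-cut with $|A|\ge2$. Its conic lies in $X_{A|\bar A}$. For $\rho\ne0$ we parametrize it by $(u,v)=(t,\rho/t)$. For $\rho=0$ we treat the lines $(t,0)$ and $(0,t)$ separately. In each case

$$\boxed{\;G_A(t)=L_A(t)+\sum_{A=S|T}\Bigg[\frac{Q_{S|T}(t)}{D_S(t)}+\sum_{t_*:\,D_S(t_*)=0}\frac{\big(G_SG_T-Q_{S|T}\big)(t_*)}{(t-t_*)\,D_S'(t_*)}\Bigg]\;}\tag{2.13}$$

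where the prime denotes $d/dt$. The points $t_*$ are solutions of the 4-cut $(S|T|B|C)$, so there are at most two for each splitting.

To prove (2.13), write $D_S=\beta_+u+\beta_-v+\beta_0$ on the plane of the conic. The product $\beta_+\beta_-$ is proportional to the square of the transverse part of $p_S$. It is non-zero by (G1) for the cut $(S|T|B|C)$. Thus $D_S$ grows like $t$ at infinity and, if $\rho\ne0$, like $1/t$ at the origin.

Now consider one term $L_{S|T|U}/(D_SD_{S\cup T})$ of (2.10). Its numerator is linear in $\ell$, so the term vanishes in both limits. By (G2) the zeros of each denominator are simple. The two denominators have no common zero, since it would solve the 5-cut $(S|T|U|B|C)$. By Cauchy's theorem the term equals the sum of its simple pole parts.

Sum over the terms and collect the pole parts that come from a given $D_S$. At a zero $t_*$, the coefficient of $1/[(t-t_*)D_S'(t_*)]$ is given by the two sums in (2.12). That equation applies, because $X_{S|T|B|C}\subset X_{S|T|\bar A}$ and its denominators are non-zero there by (G2). The coefficient is therefore $G_SG_T-Q_{S|T}$, which proves (2.13).

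In the dressed case, denominators that never occur in the same chain may share a zero. This does not affect the argument, which was made term by term.

The use of (2.13) is that its coefficients depend only on the triple cut. They are shared by all 4-cuts $(A|B'|B''|C)$ with $B=B'|B''$, whose solutions lie on the same conic.

### 2.5 Integral Coefficients and Rational Terms

We use the standard decomposition of a one-loop integrand whose rank does not exceed its number of propagators [4, 5, 7]. Up to scaleless terms, such an integrand is a sum of numerators $\Delta_k$ divided by subsets of $k=2,\dots,5$ of its denominators, where

$$\begin{aligned}
\Delta_5&=e\,\mu^2,\\
\Delta_4&=d^{[0]}+d^{[2]}\mu^2+d^{[4]}\mu^4+(\tilde d^{[0]}+\tilde d^{[2]}\mu^2)\,\alpha,\\
\Delta_3&=c^{[0]}+c^{[2]}\mu^2+\textstyle\sum_{r=1}^3\big(c_r^+u^r+c_r^-v^r\big),\\
\Delta_2&=b^{[0]}+b^{[2]}\mu^2+h(\alpha_1,\alpha_2,\alpha_3).
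\end{aligned}\tag{2.14}$$

The coefficients $c_1^\pm$ are linear in $\mu^2$, and $h$ is a combination of the eight harmonic polynomials of degrees one and two.

We apply this to each term of (2.2) and add the numerators that belong to the same cut. The terms containing transverse coordinates integrate to zero. With the $\mu$-integrals listed in Ref. [27],

$$\mathcal A^{(1)}=\sum_{4\text{-cuts}}\Big(d^{[0]}I_4-\frac{d^{[4]}}6\Big)+\sum_{3\text{-cuts}}\Big(c^{[0]}I_3+\frac{c^{[2]}}2\Big)+\sum_{(A|\bar A)}\Big(b^{[0]}I_2-\frac{p_A^2\,b^{[2]}}6\Big)+R_2.\tag{2.15}$$

The scalar integrals $I_k$ carry the measure of (2.2). We now show that the three slices determine all coefficients in (2.15), without the $K_5$ pentagon coefficients.

**The slices with $z=1$.** At fixed $\mu^2$, the identity (A.2) writes each pentagon as a sum of boxes with numerators spanned by $1$ and $\alpha$. It produces no triangles or bubbles. The integrand therefore has a decomposition without pentagons, with numerators

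$$\hat\Delta_4=\hat d+\hat d'\alpha,\qquad\hat\Delta_3=\Delta_3,\qquad\hat\Delta_2=\Delta_2.$$

At $\mu^2=0$ the pentagon numerators vanish, so $\hat d=d^{[0]}$. On the solutions of a cut $\kappa$ with at most four corners,

$$\hat\Delta_\kappa=F_\kappa-\sum_{\kappa'}\frac{\hat\Delta_{\kappa'}}{\text{denominators of }\kappa'\text{ not cut in }\kappa},\tag{2.16}$$

where $\kappa'$ runs over the proper refinements of $\kappa$ with at most four corners.

We solve (2.16) from boxes down to bubbles at a set of *sample points*. These are the two solutions of each 4-cut, seven points on each 3-cut and nine points on each 2-cut. For $\rho=0$ we place four of the seven on one line and three on the other. The basis functions are linearly independent on $X_\kappa$, and almost any choice of points gives an invertible system and avoids the poles.

The slice $(1,0)$ yields $d^{[0]}$, $c^{[0]}$ and $b^{[0]}$. The slice $(1,m^2)$ yields $c^{[0]}+m^2c^{[2]}$ and $b^{[0]}+m^2b^{[2]}$, and hence $c^{[2]}$ and $b^{[2]}$.

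**The slice with $z=0$.** Let $w$ solve a 4-cut on this slice, so that $w$ is transverse and $w^2=m^2$. For $z=1$ the same cut is solved by $\ell=\ell_\parallel+\lambda w$ with $\mu^2=\ell_\parallel^2+\lambda^2m^2$, for any $\lambda$. By (G1) every uncut denominator grows linearly in $\lambda$. The pentagon terms are then $O(\lambda)$, and (2.14) gives

$$F_\kappa=d^{[4]}m^4\lambda^4+O(\lambda^3).$$

By (2.5), each corner function equals $\lambda\,G_A(w)|_{z=0}+O(1)$. Comparing leading terms gives

$$d^{[4]}=m^{-4}\,F_\kappa(w)\big|_{z=0}.\tag{2.17}$$

This is the large-mass limit of Refs. [22, 23], written as an evaluation at a finite point so that (2.13) applies to it.

## 3 The Algorithm

### 3.1 Primitive and Colour-Dressed Amplitudes

First compute the Berends–Giele currents, the matrices $V_A^0$ and $V_A^1$, and $R_2$. Then, for each slice, build a table of $G_A$ at the sample points of every cut that has $A$ as a corner. For $|A|=1$ we have $G_A=V_A$. The other clusters are processed in order of increasing size:

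1. For each splitting $A=S|T|U$, obtain $L_{S|T|U}$ from (2.11).
2. For each splitting $A=S|T$, obtain $Q_{S|T}$ from (2.12) at the sample points of $(S|T|\bar A)$.
3. Evaluate $G_A$ by (2.6) at the nine sample points of $(A|\bar A)$, and obtain $L_A$ from (2.10).
4. For each 3-cut $(A|B|C)$, form the coefficients of (2.13). Evaluate it at the seven sample points of this cut and at both solutions of every 4-cut $(A|B'|B''|C)$ with $B=B'|B''$.

Steps 1, 2 and 4 read only table entries of smaller clusters. The functions fitted in steps 2 and 3 are among the basis functions of $\Delta_3$ and $\Delta_2$, so the sample points determine them. Every 4-cut with corner $A$ is reached in step 4, by merging the two corners that follow $A$. By induction on $|A|$ the table is complete and correct.

Finally, form $F_\kappa$ from (2.9), apply (2.16) and (2.17), and evaluate (2.15).

### 3.2 Colour and Helicity Summation

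Primitive amplitudes obtained in this way can be used in the colour decompositions of Refs. [10, 15, 16] for any $N_c$. The number of primitives then grows factorially. At $N_c=3$ the dressed amplitudes avoid this growth. Let $\sigma$ list the colours and helicities of all legs, with at most 16 states per leg. The virtual correction is

$$2\operatorname{Re}\sum_\sigma\mathcal A^{(0)}(\sigma)^*\,\mathcal A^{(1)}(\sigma).\tag{3.1}$$

Equations (2.15)–(2.17) are linear in the values $F_\kappa$, with coefficients that do not depend on $\sigma$. It is therefore enough to perform the reduction once, on

$$\bar F_\kappa=\sum_\sigma\mathcal A^{(0)}(\sigma)^*\,\operatorname{Str}\big[G_{A_1}\cdots G_{A_k}\big](\sigma).\tag{3.2}$$

We compute these sums in three steps.

1. Compute the currents, $V_A$, $\mathcal A^{(0)}$ and $R_2$ for all states. An object attached to $A$ depends on only $16^{|A|}$ of them. As with the auxiliary field of Ref. [28], every quartic vertex is evaluated in two binary steps, here by storing the sums $\sum_{A=S|T}J_S\otimes J_T$ of products of currents.

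2. Tabulate $G_A$ at its sample points for all states of $A$. The direct recursion (2.6) suffices here, because each $G_S$ is shared by all states of the legs outside $S$.

3. Choose a first corner for each $k$-cut, and group the cuts by the union $S$ of their first $\lfloor k/2\rfloor$ corners. For fixed $S$, regard $\mathcal A^{(0)*}$ as a matrix whose columns are labelled by the states of $S$ and whose rows are labelled by the remaining states. At each sample point, each entry of the product of the corner functions inside $S$ is a vector in the states of $S$. Multiply the Born matrix by all these vectors at once. Contracting the results with the remaining corner functions gives (3.2).

## 4 Results

### 4.1 Validation

Two cases can be checked by hand. First take $A=\{1,2,3\}$ in the ordered case, with $z=1$, $V_i=1$ for single legs and all other $V$ zero. Then $G_A=1/(D_1D_{12})$. Equation (2.11) gives $L_{1|2|3}=1$. On $D_1=0$ we have $G_1G_{23}=1/(D_{12}-D_1)=1/D_{12}$, so (2.12) gives $Q_{1|23}=0$. Likewise $Q_{12|3}=0$ and $L_A=0$. Equation (2.13) becomes the partial fraction expansion of $G_A$.

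Second, take a scalar loop with four positive-helicity gluons, where $V_i=\sqrt2\,\varepsilon_i\cdot\ell$ up to a phase. The vector $w$ is normal to the scattering plane, so $|\varepsilon_i\cdot w|=|m|/\sqrt2$. Equation (2.17) gives $|d^{[4]}|=1$. This is the modulus of the known coefficient $[12][34]/(\langle12\rangle\langle34\rangle)$ [29].

### 4.2 Accuracy

The algorithm makes no approximation in colour or in the loop integration, and in exact arithmetic it returns the amplitude through $O(\epsilon^0)$. We have not analysed rounding errors. Like other reductions it divides by Gram determinants, and (2.13) passes errors from small corners to large ones. The fast polynomial arithmetic used below can be ill-conditioned in floating point. We therefore also give the cost without it.

### 4.3 Operation Counts

We use one counting rule repeatedly. A cut with a chosen corner, together with a refinement into $k$ corners, is a $k$-cut with some of its propagators marked. For bounded $k$ there are $O(K_k)$ such objects. In particular, the splittings of all clusters into at most three parts number $O(K)$.

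**Single amplitudes.** The currents, the $V_A$ and steps 1–3 of section 3.1 need a bounded number of matrix operations for each such splitting. Their total cost is $O(K)$. The same holds for $R_2$ and for (2.15)–(2.17), since a 4-cut refines only four 3-cuts and at most six 2-cuts.

It remains to count step 4. For a 3-cut $(A|B|C)$, let $a$ and $b$ be the numbers of two-part splittings of $A$ and $B$. The counting rule gives

$$\sum_{(A|B|C)}(a+b+1)=O(K),\qquad\sum_{(A|B|C)}ab=O(K_5),\tag{4.1}$$

where the sums include the choice of the corner $A$. Each matrix entry of (2.13) is a sum of $O(a+1)$ rational functions of $t$ of bounded degree. It is needed at $O(b+1)$ points. None of these is a pole, by (G2) and the choice of sample points. Direct summation therefore costs $O(K+K_5)$ in total, which is $O(n^5)$ in the ordered case and $O(5^n)$ in the dressed case.

A sum of $M$ rational functions of bounded degree can, however, be evaluated at $M$ points in $O(M\log^2M)$ operations [30, 31]. One adds the fractions pairwise in a balanced tree, multiplying polynomials by fast Fourier transform. One then applies fast multipoint evaluation to the resulting numerator and denominator. Taking $M=O(a+b+1)$ and using (4.1), the whole amplitude costs

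$$O(K\log^2K)=\begin{cases}O(n^4\log^2n)&\text{ordered},\\[2pt] O(n^2\,4^n)&\text{dressed}.\end{cases}\tag{4.2}$$

The tables hold $O(K)$ numbers.

There are $\binom n4$ box integrals in the ordered case and $K_4/2\sim4^n/8$ in the dressed case. Thus (4.2) is within a factor $O(\log^2K)$ of the cost of writing down their coefficients. This is a lower bound only for methods that list those coefficients. Special helicity configurations admit much cheaper formulae.

**Summed virtual corrections.** In section 3.2, step 1 costs

$$O\Big(\sum_A2^{|A|}16^{|A|}\Big)=O(33^n).$$

In step 2, one sample point of $A$ costs $O\big(\sum_{S\subseteq A}32^{|S|}\big)=O(33^{|A|})$. The cluster $A$ is a corner of $O(3^{n-|A|})$ cuts, so the total is $O(36^n)$.

In step 3, let $s=|S|$. Both $S$ and its complement contain at most two corners, so the group of $S$ has $O(2^n)$ cuts. Forming the vectors and performing the last contraction cost $O\big(2^n(16^s+16^{n-s})\big)$, which sums over $S$ to $O(34^n)$.

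The matrix product has dimensions $16^{n-s}$, $16^s$ and $O(2^n)$, after padding quark states with zeros. Ordinary multiplication gives a total of $O(64^n)$. Two $r\times r$ matrices can be multiplied in $O(r^{2.38})$ operations [32]. Cutting the product into square blocks whose side $r$ is the smallest of the three dimensions saves a factor $r^{0.62}$. The total is then bounded by a constant times

$$32^n\sum_S\Big(2^{-0.62n}+16^{-0.62s}+16^{-0.62(n-s)}\Big)\le\big(32\cdot2^{0.38}\big)^n+2\,\big[32\,(1+16^{-0.62})\big]^n.\tag{4.3}$$

The two bases are smaller than $41.7$ and $37.8$, so (3.1) costs $O(42^n)$.

| Quantity | Earlier algorithm | Elementary arithmetic | Fast arithmetic |
|---|---|---|---|
| Primitive, mixed loop | $n^8$ [10, 12] | $n^5$ | $n^4\log^2n$ |
| Primitive, quark loop | $n^7$ [10] | $n^5$ | $n^4\log^2n$ |
| Colour-dressed amplitude | $(5f)^n$ [13] | $5^n$ | $n^2\,4^n$ |
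| Summed correction, $N_c=3$ | $(80f)^n$ | $64^n$ | $42^n$ |

**Table 1.** Asymptotic operation counts, with $1<f\le4$. The last two columns are the bounds derived here. The entry $(80f)^n$ corresponds to running the algorithm of Ref. [13] on each of the $16^n$ gluon states.

Table 1 summarizes the counts. Part of the gain for single amplitudes is available from known ingredients. Avoiding pentagons and using (2.6) on every quadruple cut would cost $O(K+K_5+K_6)$, that is $O(n^6)$ or $O(6^n)$. The improvement beyond this is due to (2.13). For the summed correction, the gain comes from the absence of pentagons and from the sharing in section 3.2.

These statements are asymptotic. Ref. [10] measured effective exponents between 4.5 and 6 for helicity-averaged primitives with at most 13 legs, and we claim no speed-up at the multiplicities of current LHC calculations. At those multiplicities the primitive decomposition should also remain cheaper than the sum over explicit colours.

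## 5 Conclusions

We have shown that a one-loop amplitude in massless QCD can be evaluated, rational terms included, at a cost nearly proportional to its number of box integrals. The trees on all quadruple cuts that share a triple cut are values of one rational function. Its residues and boundary terms follow from smaller trees and from a bounded number of direct evaluations per cluster. This gives $O(n^4\log^2n)$ operations for a primitive amplitude and $O(n^2\,4^n)$ for a colour-dressed one. Sharing corners between external states gives the exact colour- and helicity-summed virtual correction in $O(42^n)$ operations, for any multiplicity and flavour content.

An implementation is needed to determine the numerical stability of the recursion and the multiplicity at which it overtakes existing programs. Massive quarks would require tadpoles and external self-energies in addition.

## A Generic kinematics and the pentagon identity

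Take $z=1$ and a cut with $k=4$ or $5$ corners that satisfies (G1). Write its denominators as $\mathcal D_i=(\ell-x_i)^2-\mu^2$, and define

$$Y_{ij}=(x_i-x_j)^2-2\mu^2.$$

A point in the affine span of the $x_i$ is $\ell=\sum_i\tau_ix_i$ with $\sum_i\tau_i=1$. Expanding the square gives

$$\mathcal D_i=(Y\tau)_i-\tfrac12\,\tau^TY\tau,\qquad\sum_i\tau_i\mathcal D_i=\tfrac12\,\tau^TY\tau.\tag{A.1}$$

Suppose that $\det Y\ne0$. Put $y=Y^{-1}(1,\dots,1)^T$ and $y_0=\sum_iy_i$. Then $\sum_iy_i\mathcal D_i=1-\tfrac12y_0\,\tau^TY\tau$, and hence

$$1=\sum_i(y_i+y_0\tau_i)\,\mathcal D_i.\tag{A.2}$$

For $k=5$ the span is the whole space, and (A.2) is the pentagon reduction of van Neerven and Vermaseren [33]. The function $\tau_i$ vanishes on the span of the other four points, so it is proportional to the coordinate $\alpha$ of that box. This is the form used in section 2.5.

Equation (A.2) also shows that the $\mathcal D_i$ have no common zero in the span. A 5-cut therefore has no solution. The solutions $\pm\alpha$ of a 4-cut have $\alpha\ne0$ and are distinct. This is (G2) for $z=1$.

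For $z=0$ the linear conditions in (2.8) say that $\ell$ is transverse. A 5-cut forces $\ell=0$, which contradicts $\ell^2=m^2$, and a 4-cut gives $\alpha=\pm m$. Here (G2) follows from (G1).

It remains to show that the determinants do not vanish identically. Given a 4-cut or a 5-cut, take the legs in each corner collinear, so that the corners form a generic massless four- or five-point configuration. Its Gram determinant is non-zero, and at $\mu^2=0$

$$\det Y=s_{12}^2s_{23}^2\quad(k=4),\qquad\det Y=2\,s_{12}s_{23}s_{34}s_{45}s_{51}\quad(k=5).$$

A 2-cut can be refined to a 4-cut by splitting both corners, and a 3-cut by splitting one. In the same collinear configuration their Gram determinants are $s$ and $-s^2/4$, where $s$ is the invariant mass squared of a split corner.

Each of these finitely many determinants is thus a non-zero polynomial on the complexified phase space, which is irreducible for $n\ge4$. Their zeros have measure zero in the physical region. Finally, $\det Y$ is a polynomial in $\mu^2$ that is non-zero at the origin, so only finitely many values of $m^2$ must be avoided.
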